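\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{conventions}{Conventions}

\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\Q{\mathbb Q}
\newcommand\B{\mathbb B}
\newcommand\Sch{\mathbf S}
\newcommand\id{\mathrm{id}}
\newcommand\on[1]{\langle #1\rangle}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Mat{Mat}
\DeclareMathOperator\tr{tr}

\begin{document}

\title{Polynomial functors, multisets and Witt vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
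Ekedahl and Salomonsson showed that strict polynomial functors are the Mackey
functors on finite multisets that satisfy the Hecke relation $f_*f^*=\deg f$. We
remove that relation from their theorem. Over any commutative ring, arbitrary
Mackey functors on multisets are the polynomial functors of free modules over
the big Witt vectors, or equally the functors that commute with scalar extension
of $\lambda$-rings. We also classify and interpret the torsion-free variants of
the relation, one of which corresponds to $\delta$-rings. The proofs rest on a
description of polynomial functors over a functor in semirings, which also
contains the classification of Baues, Dreckmann, Franjou and Pirashvili.
\end{abstract}

A theorem of Macdonald (cf.\ \cite[Ch.~I, App.~A]{Mac}) describes polynomial
functors in characteristic zero by representations of the symmetric groups.
Ekedahl and Salomonsson \cite{ES} found the form that it takes over a Noetherian
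ring: strict polynomial functors are equivalent to Hecke-Mackey functors on the
category of finite multisets and multijections. A multijection $f$ acts on such
a functor by two maps $f_*$ and $f^*$, which are subject to the Mackey formula
and to the \emph{Hecke relation} $f_*f^*=\deg f$. It is remarked in \cite{ES}
that the second condition is peculiar to ordinary homology and fails for
generalised homology theories. The aim of this article is to prove the theorem
without it.

A strict polynomial functor acts on matrices with entries in a variable
commutative algebra $S$. We shall let the entries lie in the ring $W(S)$ of big
Witt vectors instead, the values still being $S$-modules. Our result is that
\emph{over every commutative ring these functors are equivalent to the category
of all Mackey functors on multisets}. More precisely, each set $T$ of positive
integers gives a ring scheme $W_T$ and an explicit system of linear relations
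among the operators $f_*f^*$, and polynomial functors over $W_T$ are the Mackey
functors that satisfy these relations (Theorem~\ref{witt}). The theorem of
\cite{ES} is the case $T=\{1\}$, and when $T$ contains all positive integers
there are no relations. No other torsion-free system of relations is compatible
with disjoint union (Proposition~\ref{complete}).

This is deduced from a general statement (Theorem~\ref{main}). To a
semiring-valued functor $A$ with Teichm\"uller representatives and divided powers
we attach a Green functor $D_A$ on multisets, and we show that polynomial
functors over $A$ are the $D_A$-modules. Every Green functor with finitely
generated projective values and a K\"unneth formula arises in this way. We allow
multiplicities in monoids other than $\N$, which costs nothing in the proofs. The
same theorem then yields the description of functors on free commutative monoids
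by Mackey functors on surjections, due to Baues, Dreckmann, Franjou and
Pirashvili \cite{BDFP}, and a form of Xantcha's description \cite{Xan} of
functors on free modules over a ring.

In the $p$-local case the $p$-typical Witt vectors give a simple condition:
$f_*f^*$ need only be invertible whenever $\deg f$ is. We also obtain a tensor
product theorem for the simple Mackey functors. Finally we show that dropping the
Hecke relation amounts to asking for compatibility with scalar extension only
along maps of $\lambda$-rings. Arbitrary Mackey functors can therefore be
composed, and the Burnside functor turns out to be the monad of $\lambda$-rings.

Several later accounts are related to the Hecke case. Strict polynomial functors
over an arbitrary commutative ring are treated by Krause \cite{Kra}, their
relation to cohomological Mackey functors and operads by Cesaro \cite{Ces}, and
their universal property by Touz\'e \cite{Tou}. Presentations by webs are given
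in \cite{BEEO} and, with coefficients in a superalgebra, in \cite{DKMZ}. The
theorem of \cite{BDFP} is extended to set-operads in \cite{HPV}. On the other
side, Mehrle, Rose and Stapleton \cite{MRS} have recently studied arbitrary Mackey
functors on multisets under the name of partition functors. They identify the
initial partition ring with the representation rings of Young subgroups, and
symmetric monoidal partition rings with component Hopf rings. These facts are
close to Propositions \ref{burnside} and \ref{realise} below. What is new here,
as far as we know, is the identification of the Mackey functors themselves, and
of the modules over these Green functors, with polynomial functors, together with
the consequences drawn from it. The tools are Macdonald's weight decomposition,
Roby's polynomial laws \cite{Rob} and the calculus of spans for Green functors
(cf.\ \cite{Dre,Bou}).

\begin{conventions}
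$R$ is an arbitrary commutative ring. Unless otherwise stated $S$ is a variable
commutative $R$-algebra, and $M_S=S\otimes_RM$. The letters $I$, $J$, $X$ denote
finite sets. A \emph{rig} is a semiring with $0$ and $1$ whose multiplication
need not be commutative.
\end{conventions}

\section{Preliminaries}

\subsection{Multisets}

We fix a commutative monoid $L$ of multiplicities. We assume that $a+b=0$ only
for $a=b=0$, and that each element is a sum of two elements in only finitely many
ways. A \emph{multiset} $\alpha$ is a finite set $\underline\alpha$, its support,
together with a function to $L\setminus\{0\}$. An element of $L^I$ is regarded as
a multiset by discarding the points where it vanishes. For $u\colon I\to J$ and
$\alpha\in L^I$ we put $(u\alpha)(j)=\sum_{u(i)=j}\alpha(i)$. A
\emph{multijection} $f\colon\alpha\to\beta$ is a map of supports with
$f\alpha=\beta$. By our assumptions $u$ restricts to a multijection
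$u_\alpha\colon\alpha\to u\alpha$, and the map $L^I\to L^J$ has finite fibres.

The main case is $L=\N$, which gives the category of \cite{ES}. There we write
$[n_1,\dots,n_k]$ for a multiset on $\{1,\dots,k\}$, and put
$|\alpha|=\sum\alpha(i)$ and $\deg f=\prod\beta(j)!/\prod\alpha(i)!$. The other
case we shall use is $\B=\{0,1\}$ with $1+1=1$, which gives finite sets and
surjections.

Given multijections $f\colon\alpha\to\kappa$ and $g\colon\beta\to\kappa$,
consider the multisets $\nu$ on
$\underline\alpha\times_{\underline\kappa}\underline\beta$ for which the
projections are multijections $\pi_\nu\colon\nu\to\alpha$ and
$\pi'_\nu\colon\nu\to\beta$. Every commutative square on $f$ and $g$ factors
uniquely through exactly one of them, so they form a weak fibre product in the
sense of \cite{BDFP,ES}.

\begin{definition}
A \emph{Mackey functor} consists of $R$-modules $M(\alpha)$ and of linear maps
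$f_*\colon M(\alpha)\to M(\beta)$ and $f^*\colon M(\beta)\to M(\alpha)$,
functorial in $f\colon\alpha\to\beta$ and mutually inverse when $f$ is
invertible, such that in the situation above
\begin{equation}\label{mackey}
g^*f_*=\sum_\nu\pi'_{\nu*}\pi_\nu^*.
\end{equation}
\end{definition}

For $L=\N$ this is the notion used in \cite{ES}, with all operators written on
the left. It will be convenient to sum over the multiplicities, which absorbs the
sum in \eqref{mackey}. We put $M\on I=\bigoplus_{\alpha\in L^I}M(\alpha)$. For
$u\colon I\to J$ we let $u_*\colon M\on I\to M\on J$ and
$u^*\colon M\on J\to M\on I$ be the maps whose components are the $u_{\alpha*}$
and the $u_\alpha^*$.

\begin{proposition}\label{spread}
This construction is an equivalence from Mackey functors to systems of
$L^I$-graded modules $M\on I$, with maps $u_*$ and $u^*$ functorial in $u$, such
that the following hold.
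\begin{enumerate}
\item[(i)] $v^*u_*=\pi_{J*}\pi_I^*$ whenever $\pi_I$ and $\pi_J$ complete
$u\colon I\to X$ and $v\colon J\to X$ to a cartesian square.
\item[(ii)] For $u\colon I\to J$ we have
$u_*M\on I_\alpha\subseteq M\on J_{u\alpha}$ and
$u^*M\on J_\beta\subseteq\bigoplus_{u\alpha=\beta}M\on I_\alpha$.
\item[(iii)] If $u\colon I\to J$ is injective, then $u_*u^*$ is the identity on
each $M\on J_{u\alpha}$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a Mackey functor, (ii), (iii) and functoriality are clear. The component from
$\alpha$ to $\beta$ of the equation in (i) is \eqref{mackey} if $u\alpha=v\beta$,
and otherwise both sides of it vanish.

Conversely, let a system be given. If $u$ is injective then $u^*u_*=\id$ by (i).
By (ii) and (iii), $u_*$ and $u^*$ are then inverse isomorphisms between
$M\on I_\alpha$ and $M\on J_{u\alpha}$. Hence every $M\on I_\alpha$ is identified
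with $M(\alpha):=M\on{\underline\alpha}_\alpha$. For a multijection $f$ we define
$f_*$ and $f^*$ as the appropriate components of the maps attached to the map of
supports. They are functorial by (ii), and under our identifications the
components of any $u_*$ and $u^*$ are the $u_{\alpha*}$ and $u_\alpha^*$. So
\eqref{mackey} is a component of (i), and the two constructions are inverse.
\end{proof}

\subsection{Green functors}

A \emph{pairing} of a Mackey functor $G$ with a Mackey functor $M$ consists of
bilinear maps $G(\alpha)\times M(\alpha)\to M(\alpha)$ such that
\begin{equation}\label{green}
\begin{gathered}
f^*(y\cdot n)=f^*y\cdot f^*n,\qquad f_*(f^*y\cdot m)=y\cdot f_*m,\\
f_*(x\cdot f^*n)=f_*x\cdot n.
\end{gathered}
\end{equation}
A \emph{Green functor} $G$ has a pairing with itself that makes each $G(\alpha)$
an associative unital algebra, with $f^*1=1$. A \emph{$G$-module} $M$ has a
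pairing that makes each $M(\alpha)$ a $G(\alpha)$-module. In that case
$\prod_{\alpha\in L^I}G(\alpha)_S$ acts componentwise on $M\on I_S$. The maps
$u_*$ and $u^*$ extend to these products because $L^I\to L^J$ has finite fibres.
Taking components shows that \eqref{green} for all multijections is equivalent to
\eqref{green} for all maps of finite sets.

The \emph{Burnside functor} $\Omega$ takes $\alpha$ to the free abelian group on
the isomorphism classes $[f]$ of multijections with target $\alpha$. Here $g_*$
is given by composition, while $g^*$ and the product are given by weak fibre
products. We recall some formal consequences of \eqref{mackey} (cf.\
\cite[Prop.~4.2]{Dre} and \cite[\S1.2]{ES}). The functor $\Omega$ is a
commutative Green functor over $\Z$. Every Mackey functor is an $\Omega$-module
in exactly one way, namely by $[f]\cdot m=f_*f^*m$. For every Green functor $G$
the rule $[f]\mapsto f_*1$ is a map of Green functors $R\otimes\Omega\to G$. If
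this map is surjective, it follows that the $G$-modules form the full subcategory
of Mackey functors killed by its kernel.

\subsection{Divided powers}

Let $\widehat L(S)$ be the monoid of homomorphisms $t\colon\ell\mapsto t^\ell$
from $L$ to the multiplicative monoid of $S$. It has a zero, given by $0^\ell=0$
for $\ell\ne0$. For $L=\N$ it is $S$, and for $L=\B$ it consists of the
idempotents of $S$. For $t\in\widehat L(S)^I$ we put
$t^\alpha=\prod t_i^{\alpha(i)}$. Over the monoid algebra $S[L^I]$ there is a
\emph{universal} $t$, for which the $t^\alpha$ form an $S$-basis.

A \emph{Teichm\"uller rig} is a functor $A$ from commutative $R$-algebras to
rigs, together with a natural multiplicative map $t\mapsto\tau_t$ from
$\widehat L(S)$ to the centre of $A(S)$, such that $\tau_0=0$ and $\tau_1=1$. A
\emph{family} on $A^I$ of maps from a module $M$ to a module $N$ is a collection
of functions $\phi\colon A(S)^I\to\Hom_S(M_S,N_S)$ compatible with extension of
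scalars. For $M=R$ we speak of a \emph{law} with values in $N$. A family has
\emph{weight} $\alpha\in L^I$ if $\phi(\tau_ta)=t^\alpha\phi(a)$ for all $S$,
$a\in A(S)^I$ and $t\in\widehat L(S)^I$.

\begin{definition}
A Teichm\"uller rig $A$ is \emph{admissible} if for each $\ell\in L$ there are an
$R$-module $D_\ell$ and a law $\gamma_\ell$ on $A$ of weight $\ell$ with values
in $D_\ell$ that is universal over every $S$. By this we mean that a law of
weight $\ell$ on the restriction of $A$ to $S$-algebras, with values in an
$S$-module $N$, is $\gamma_\ell$ followed by a unique linear map
$(D_\ell)_S\to N$.
\end{definition}

A law of weight $0$ satisfies $\phi(a)=\phi(\tau_0a)=\phi(0)$, so we take $D_0=R$
and $\gamma_0=1$.

\begin{example}\label{examples}
(a) Let $L=\N$, let $B$ be any associative $R$-algebra, and put $A(S)=B_S$ and
$\tau_t=t\otimes1$. Divided powers represent homogeneous polynomial laws and
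commute with scalar extension \cite{Rob}. Hence $A$ is admissible with
$D_n=\Gamma^n(B)$.

(b) Suppose that $A$ is represented by an algebra $H$. Multiplication by $\tau_t$
gives a grading $H=\bigoplus H_\ell$, and by Yoneda's lemma the laws of weight
$\ell$ with values in $N$ are the elements of $H_\ell\otimes_RN$. If each
$H_\ell$ is finitely generated projective, then $A$ is admissible, $D_\ell$ is
the dual of $H_\ell$, and $\gamma_\ell(a)$ is evaluation at $a$.

(c) Let $L=\B$, let $B$ be any rig, and let $A(S)$ consist of the locally
constant functions $\Spec S\to B$, with $\tau_e$ the characteristic function of
$e$. Such a function is a decomposition $1=\sum_{b\in B}e_b$ into orthogonal
idempotents, almost all zero, and a family must take it to $\sum e_b\phi(b)$. So
families on $A^I$ are just functions on $B^I$, and the laws of weight $1$ on $A$
are those with $\phi(0)=0$. Hence $A$ is admissible, and $D_1$ is the free module
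on $B$ modulo the basis element $0$.
\end{example}

For admissible $A$, $\alpha\in L^I$ and $a\in A(S)^I$ we put
\[
D_A(\alpha)=\bigotimes_iD_{\alpha(i)},\qquad
\gamma_\alpha(a)=\bigotimes_i\gamma_{\alpha(i)}(a_i),\qquad
\gamma(a)=(\gamma_\alpha(a))_{\alpha\in L^I}.
\]

\begin{lemma}\label{linear}
Every family $\phi$ on $A^I$ of weight $\alpha$ has the form
$\phi(a)m=\psi(\gamma_\alpha(a)\otimes m)$ for a unique linear map
$\psi\colon D_A(\alpha)\otimes M\to N$.
\end{lemma}
\begin{proof}
This is clear for empty $I$. Otherwise write $I=I'\sqcup\{i\}$, and fix
$a'\in A(S)^{I'}$ and $m\in M_S$. Then $a\mapsto\phi(a',a)m$ is a law of weight
$\alpha(i)$ over $S$, so it comes from a unique linear map
$(D_{\alpha(i)})_S\to N_S$. By uniqueness this map is linear in $m$, compatible
with extension of $S$, and of weight $\alpha|_{I'}$ in $a'$. Thus $\phi$ amounts
to a family on $A^{I'}$, of that weight, of maps from $D_{\alpha(i)}\otimes M$ to
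$N$. We conclude by induction.
\end{proof}

It follows that a linear map on a finite sum of modules $D_A(\alpha)\otimes M$,
for distinct $\alpha\in L^I$, vanishes if it kills all $\gamma(a)\otimes m$.
Indeed, one replaces $a$ by $\tau_ta$ with $t$ universal, takes the coefficient
of $t^\alpha$ and applies the lemma. As $\gamma(a,b)=\gamma(a)\otimes\gamma(b)$,
the same is true of multilinear maps. We shall say that identities may be
\emph{tested} on the $\gamma(a)$.

For $u\colon I\to J$ we let $u_*$ also denote the $J\times I$ matrix with entries
$1$ at the places $(u(i),i)$ and $0$ elsewhere, and $u^*$ its transpose. On
column vectors we thus have $(u_*a)_j=\sum_{u(i)=j}a_i$ and $(u^*b)_i=b_{u(i)}$.
These matrices are functorial in $u$ and satisfy (i) of
Proposition~\ref{spread}. The identities \eqref{green} hold for the componentwise
product of vectors.

\begin{proposition}\label{DA}
If $A$ is admissible, then $D_A$ has a unique structure of Green functor for
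which
\begin{equation}\label{gamma}
\gamma(a)\gamma(a')=\gamma(aa'),\qquad u^*\gamma(b)=\gamma(u^*b),\qquad
u_*\gamma(a)=\gamma(u_*a).
\end{equation}
Its unit is $\gamma(1)$.
\end{proposition}
\begin{proof}
Since $\tau$ is central, the law $\gamma_\alpha(aa')$ has weight
$(\alpha,\alpha)$. The law $\gamma_\alpha(u^*b)$ has weight $u\alpha$. So
Lemma~\ref{linear} provides the product and the maps
$D_A(u\alpha)\to D_A(\alpha)$.

Next let $\phi(a)=\gamma_\beta(u_*a)$, and write
$\phi(\tau_ta)=\sum t^\alpha\phi_\alpha(a)$ with $t$ universal. Then
$\phi=\sum\phi_\alpha$, and expanding $\phi(\tau_t\tau_{t'}a)$ in two ways shows
that $\phi_\alpha$ is a law of weight $\alpha$. For $s\in\widehat L(S)^J$ we have
$u_*(\tau_{s\circ u}a)=\tau_su_*a$, whence
$s^{u\alpha}\phi_\alpha=s^\beta\phi_\alpha$. Taking $s$ universal we get
$\phi_\alpha=0$ unless $u\alpha=\beta$. The lemma turns the remaining
$\phi_\alpha$ into maps $D_A(\alpha)\to D_A(u\alpha)$, and \eqref{gamma} holds.

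Condition (ii) of Proposition~\ref{spread} holds by construction. Functoriality,
condition (i), the algebra axioms and \eqref{green} hold for vectors in $A(S)^I$,
and hence for $D_A$ by testing. Condition (iii) is tested by the equality
$\gamma_{u\alpha}(u_*u^*b)=\gamma_{u\alpha}(b)$, which holds for injective $u$
because $\gamma_0=1$. Uniqueness also follows by testing.
\end{proof}

\section{Polynomial functors}

We shall describe a functor on free modules by its action on matrices. The module
$F(I)$ below is its value on the free module with basis $I$.

\begin{definition}\label{functor}
Let $A$ be a functor from commutative $R$-algebras to rigs. An
\emph{$A$-polynomial functor} $F$ consists of an $R$-module $F(I)$ for each
finite set $I$, and of families
\[
A(S)^{J\times I}\longrightarrow\Hom_S(F(I)_S,F(J)_S),\qquad a\longmapsto F(a),
\]
that take identity matrices to identities and matrix products to composites. A
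morphism is a collection of linear maps $F(I)\to F'(I)$ that commutes with the
action of all matrices over all $S$.
\end{definition}

For $A(S)=S$ these are the strict polynomial functors of \cite[\S2]{ES}, since
one passes from free to projective modules by splitting idempotents. The
definition does not mention $\tau$, which serves only to analyse the functors.

Let $d(a)$ be the diagonal matrix of a vector $a$. Besides $d(a)d(a')=d(aa')$ we
have the matrix identities
\begin{equation}\label{matrix}
\begin{gathered}
u^*d(b)=d(u^*b)u^*,\qquad u_*d(u^*b)=d(b)u_*,\\
u_*d(a)u^*=d(u_*a).
\end{gathered}
\end{equation}
They have the same shape as \eqref{green}, and this is the reason for the main
theorem.

\begin{proposition}\label{weights}
Let $A$ be a Teichm\"uller rig and $F$ an $A$-polynomial functor. There is a
unique grading $F(I)=\bigoplus_{\alpha\in L^I}F_\alpha$ such that $F(d(\tau_t))$
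is multiplication by $t^\alpha$ on $F_\alpha$. The maps $F(u_*)$ and $F(u^*)$
make the $F_\alpha$ a Mackey functor.
\end{proposition}
\begin{proof}
For $t$ universal write $F(d(\tau_t))m=\sum t^\alpha\otimes e_\alpha m$, a finite
sum for each $m\in F(I)$. From $\tau_t\tau_{t'}=\tau_{tt'}$ and $\tau_1=1$ we see
that the $e_\alpha$ are orthogonal idempotents with sum the identity. This gives
the grading.

We check the conditions of Proposition~\ref{spread}. Functoriality and (i) hold
already for the matrices. The first two identities of \eqref{matrix}, for
$b=\tau_s$ with $s$ universal, give (ii). If $u$ is injective, then
$u_*u^*=d(\tau_e)$, where $e$ is $1$ on $u(I)$ and $0$ elsewhere. As
$e^{u\alpha}=1$, this gives (iii).
\end{proof}

\section{$D_A$-modules}

We can now prove the general theorem.

\begin{theorem}\label{main}
Let $A$ be an admissible Teichm\"uller rig over a commutative ring $R$. Then
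$F\mapsto\{F_\alpha\}$ is an equivalence from the category of $A$-polynomial
functors to the category of modules over the Green functor $D_A$.
\end{theorem}
\begin{proof}
Let $F$ be given. The map $F(d(a))$ commutes with $F(d(\tau_t))$ for universal
$t$, so it preserves the grading. Its restriction to $F_\alpha$ is a family of
weight $\alpha$ in $a$. By Lemma~\ref{linear} there are unique maps
$D_A(\alpha)\otimes F_\alpha\to F_\alpha$ such that
\[
F(d(a))m=\gamma(a)\cdot m.
\]
By \eqref{gamma} and testing, the multiplicativity of $d$ makes these module
structures, and the three identities \eqref{matrix} give the three identities
\eqref{green}. So the Mackey functor of Proposition~\ref{weights} is a
$D_A$-module.

Conversely, let $M$ be a $D_A$-module. We put $F(I)=M\on I$. A matrix
$a\in A(S)^{J\times I}$ may be regarded as a vector indexed by $J\times I$, and
we put
\begin{equation}\label{inverse}
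F(a)m=\pi_{J*}\bigl(\gamma(a)\cdot\pi_I^*m\bigr),
\end{equation}
where $\pi_I$ and $\pi_J$ are the projections of $J\times I$. This is compatible
with extension of scalars.

Consider maps $v\colon X\to I$ and $u\colon X\to J$ and a vector $c\in A(S)^X$,
and let $w=(u,v)\colon X\to J\times I$. The vector of entries of the matrix
$u_*d(c)v^*$ is $w_*c$. Hence \eqref{gamma} and \eqref{green} give
\begin{equation}\label{span}
\begin{split}
F(u_*d(c)v^*)m&=\pi_{J*}\bigl(w_*\gamma(c)\cdot\pi_I^*m\bigr)\\
&=\pi_{J*}w_*\bigl(\gamma(c)\cdot w^*\pi_I^*m\bigr)
=u_*\bigl(\gamma(c)\cdot v^*m\bigr).
\end{split}
\end{equation}
In particular $F$ preserves identities, $F(u_*)=u_*$, $F(v^*)=v^*$, and
$F(d(c))$ is multiplication by $\gamma(c)$.

Every matrix has the form $u_*d(c)v^*$, as one sees by taking $X=J\times I$. Let
$u'_*d(c')v'^*$ be a second one, with $v'\colon X'\to J$, and let $\pi$ and
$\pi'$ be the projections of $X\times_JX'$. From $v'^*u_*=\pi'_*\pi^*$ and
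\eqref{matrix} we get
\[
u'_*d(c')v'^*\,u_*d(c)v^*=(u'\pi')_*\,d(\pi'^*c'\cdot\pi^*c)\,(v\pi)^*.
\]
The same computation in $M$, using \eqref{green} and \eqref{gamma}, gives
\[
u'_*\bigl(\gamma(c')\cdot v'^*u_*(\gamma(c)\cdot v^*m)\bigr)
=(u'\pi')_*\bigl(\gamma(\pi'^*c'\cdot\pi^*c)\cdot(v\pi)^*m\bigr).
\]
By \eqref{span} this says that $F$ preserves products, so $F$ is an
$A$-polynomial functor.

Since $\gamma_\alpha(\tau_t)=t^\alpha\cdot1$, the grading of $F(I)$ is the given
grading of $M\on I$, and \eqref{span} shows that the module of $F$ is $M$. In the
other direction, a functor is determined by its values on the matrices $u_*$,
$v^*$ and $d(c)$, so it is recovered from its module. Finally, a collection of
linear maps is a morphism of functors precisely when it commutes with these three
kinds of matrices. It then preserves the gradings, and by testing the condition
says that it is a morphism of $D_A$-modules.
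\end{proof}

Before turning to new cases we record how earlier descriptions are recovered. Part
(i) below is the main theorem of \cite{ES}, here without a Noetherian hypothesis.
Part (ii) is a form of the labyrinth theorem of \cite{Xan}, and (iii) is the
theorem of \cite{BDFP}.

\begin{corollary}
\begin{enumerate}
\item[(i)] Strict polynomial functors are equivalent to Mackey functors on
multisets with $f_*f^*=\deg f$.
\item[(ii)] For a rig $B$, functors from finitely generated free $B$-modules to
$R$-modules are equivalent to modules over a Green functor
$I\mapsto D_1^{\otimes I}$ on finite sets and surjections, where $D_1$ is free on
$B\setminus\{0\}$.
\item[(iii)] Functors from finitely generated free commutative monoids to
$R$-modules are equivalent to Mackey functors on finite sets and surjections.
\end{enumerate}
\end{corollary}
\begin{proof}
For $A(S)=S$ we have $D_A(\alpha)=R$ and $\gamma_\alpha(a)=a^\alpha$, and the
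multinomial theorem gives $f_*1=\deg f$. So $R\otimes\Omega\to D_A$ is surjective
with kernel spanned by the $[f]-(\deg f)[\id]$, which proves (i). Part (ii) is
the case of Example~\ref{examples}(c).

For (iii) take $B=\N$. If $f$ maps $k\ge1$ points to one point, then $f_*1$ is
the coefficient of $t_1\cdots t_k$ in $\gamma_1(\sum\tau_{t_i})$, the $t_i$ being
universal idempotents. That coefficient is
$\sum_j(-1)^{k-j}\binom kj\gamma_1(j)$, and these elements form a basis of $D_1$.
For a general surjection $f_*1$ is the tensor product of such elements over the
fibres. Hence $R\otimes\Omega\to D_A$ is an isomorphism.
\end{proof}

\subsection{The tensor structure}

From now on $L=\N$. Polynomial functors have a tensor product, defined by
$(F\otimes F')(a)=F(a)\otimes F'(a)$. By Proposition~\ref{weights} we have
$(F\otimes F')_\kappa=\bigoplus_{\alpha+\beta=\kappa}F_\alpha\otimes F'_\beta$.

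We call a Green functor $G$ \emph{multiplicative} if it comes with
identifications of algebras $G(\alpha)=\bigotimes_iG([\alpha(i)])$ under which,
for $f\colon\alpha\to\beta$, the maps $f_*$ and $f^*$ are the tensor products of
those for the multijections $\alpha|_{f^{-1}(j)}\to[\beta(j)]$. Testing shows
that $D_A$ is multiplicative. Under a finiteness condition the converse holds.
The proof uses the exponential elements of \cite{MRS}.

\begin{proposition}\label{realise}
A multiplicative Green functor $G$ with finitely generated projective values is
isomorphic to $D_A$ for a representable admissible $A$. Its modules are therefore
the $A$-polynomial functors.
\end{proposition}
\begin{proof}
Put $G_n=G([n])$, so that $G_0=R$, and let $f_{ij}\colon[i,j]\to[i+j]$. The
transposes of the $f_{ij}^*$ make $H=\bigoplus G_n^\vee$ a commutative algebra.
Its points $A(S)$ are the sequences $x_n\in(G_n)_S$ with $x_0=1$ and
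$f_{ij}^*x_{i+j}=x_i\otimes x_j$. We define
\[
(xy)_n=x_ny_n,\qquad(x+y)_n=\sum_{i+j=n}f_{ij*}(x_i\otimes y_j),\qquad
(\tau_t)_n=t^n.
\]
The sequences $xy$ and $\tau_t$ lie in $A(S)$ because $f_{ij}^*$ is a
homomorphism. So does $x+y$, since \eqref{mackey} gives
\[
f_{kl}^*(x+y)_{k+l}=\sum_{a+b=k,\ c+e=l}
f_{ab*}(x_a\otimes y_b)\otimes f_{ce*}(x_c\otimes y_e).
\]
By functoriality of $f_*$, addition is associative and commutative with zero
$\tau_0$. The last two identities of \eqref{green} give the distributive laws.
By Example~\ref{examples}(b), $A$ is admissible with $D_n=G_n$ and
$\gamma_n(x)=x_n$. The formulas \eqref{gamma} hold in $G$ by construction, so
$G=D_A$.
\end{proof}

\begin{remark}
This applies to generalised homology theories of the kind alluded to in
\cite{ES}. For Morava $E$-theory the rings $E^0(B\Sigma_n)$ are finite free over
$E^0$ and satisfy the K\"unneth formula (cf.\ \cite{Str,MRS}). The $E$-homology
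groups of the homotopy orbits of a $\Sigma_n$-space under the Young subgroups
form a module over the resulting Green functor. They are therefore the weight
spaces of a polynomial functor.
\end{remark}

\section{Witt vectors}

We recall the facts that we need (cf.\ \cite{Haz,Hes}). Let
$\Lambda=\bigoplus\Lambda^n$ be the ring of symmetric functions, $h_n$ the
complete symmetric functions and $w_n$ the power sums. The functor
$W(S)=\Hom(\Lambda,S)$ has a natural commutative ring structure for which the
$w_n\colon W(S)\to S$ are homomorphisms. It has multiplicative Teichm\"uller
representatives $\tau_t$. They induce the usual grading of $\Lambda$, and
$\tau_{t_1}+\dots+\tau_{t_k}$ is the point $\phi\mapsto\phi(t_1,\dots,t_k)$.

For any set $T$ of positive integers we put
\[
\Lambda_T=\Lambda\cap\Q[w_n:n\in T],\qquad W_T(S)=\Hom(\Lambda_T,S).
\]
The graded subring $\Lambda_T$ is saturated, hence a direct summand of $\Lambda$
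as an abelian group. Each $w_n$ is primitive for the coaddition and group-like
for the comultiplication. Both operations therefore map $\Lambda_T$ into
$\Lambda_T\otimes\Lambda_T$, as can be checked rationally. So $W_T$ is a ring
scheme with a homomorphism $W\to W_T$, and it is admissible by
Example~\ref{examples}(b).

If $T$ is closed under taking divisors, then $\Lambda_T$ is the polynomial ring
on the Witt coordinates with index in $T$, since that ring is saturated and has
the same rationalisation. In this case $W_T$ is the usual ring of truncated Witt
vectors. In particular $W_{\{1\}}(S)=S$.

\subsection{Hecke relations}

For multijections $f\colon\beta\to\alpha$ and $g\colon\kappa\to\alpha$ we let
$\deg_gf$ be the number of multijections $h\colon\kappa\to\beta$ with $fh=g$. If
all multiplicities of $\kappa$ are $1$, this is $\deg f$.

\begin{definition}
Let $K_T(\alpha)$ consist of the elements $\sum c_f[f]$ of $\Omega(\alpha)$ such
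that $\sum c_f\deg_gf=0$ for every $g\colon\kappa\to\alpha$ for which $\kappa$
has all its multiplicities in $T$. A Mackey functor $M$ is \emph{$T$-Hecke} if
$\sum c_ff_*f^*=0$ on $M(\alpha)$ for all $\alpha$ and all such elements.
\end{definition}

For $T=\{1\}$ this is the Hecke relation. The first assertion of the next
proposition is at bottom the classical fact that the Young permutation characters
form a basis of the character ring (cf.\ also \cite{MRS}).

\begin{proposition}\label{burnside}
Over $\Z$, the map $\Omega\to D_W$ is an isomorphism of Green functors. For every
$T$ the map $\Omega\to D_{W_T}$ is surjective with kernel $K_T$. Each $\deg_g$ is
a ring homomorphism $\Omega(\alpha)\to\Z$.
\end{proposition}
\begin{proof}
The group $D_W(\alpha)$ is dual to $\bigotimes_j\Lambda^{\alpha(j)}$. Let
$f\colon\beta\to\alpha$, and let $t$ be universal on $\underline\beta$. Since
$\gamma_\nu(\tau_t)=t^\nu\cdot1$ for all $\nu$, the last formula of \eqref{gamma}
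shows that $f_*1$ is the coefficient of $t^\beta$ in $\gamma_\alpha(f_*\tau_t)$.
It is thus the functional
\begin{equation}\label{coefficient}
\bigotimes_j\phi_j\longmapsto\text{the coefficient of $t^\beta$ in }
\prod_j\phi_j\bigl(t_i:f(i)=j\bigr).
\end{equation}
An isomorphism class of $f$ is a choice of a partition of each $\alpha(j)$. So
these functionals are the basis dual to the tensor products of monomial symmetric
functions, and $\Omega=D_W$.

Restriction $D_W\to D_{W_T}$ is a map of Green functors by \eqref{gamma}, and it
is surjective because $\Lambda_T$ is a direct summand. Its kernel at $\alpha$ is
the annihilator of the elements
\[
w_g=\bigotimes_j\prod_{g(k)=j}w_{\kappa(k)},
\]
where $g\colon\kappa\to\alpha$ and $\kappa$ has multiplicities in $T$, since these
span $\bigotimes_j\Lambda_T^{\alpha(j)}$ rationally. The value of
\eqref{coefficient} on $w_g$ is the coefficient of $t^\beta$ in
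\[
\prod_k\ \sum_{f(i)=g(k)}t_i^{\kappa(k)},
\]
which is $\deg_gf$. So the kernel is $K_T$. Finally, $w_g(a)$ is multiplicative
in $a$ and $w_g(1)=1$. By testing, evaluation on $w_g$ is a ring homomorphism.
\end{proof}

We thus arrive at the result announced in the introduction.

\begin{theorem}\label{witt}
Let $R$ be a commutative ring. The functor $F\mapsto\{F_\alpha\}$ is an
equivalence from the category of $W$-polynomial functors over $R$ to the category
of all Mackey functors from multisets to $R$-modules. For every set $T$ of
positive integers it is an equivalence from the $W_T$-polynomial functors to the
full subcategory of $T$-Hecke Mackey functors.
\end{theorem}
\begin{proof}
By Example~\ref{examples}(b) and Proposition~\ref{burnside}, the Green functors
of $W$ and $W_T$ over $R$ are $R\otimes\Omega$ and $R\otimes(\Omega/K_T)$. The
modules over the first are all Mackey functors, and the modules over the second
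are those killed by $K_T$. Now apply Theorem~\ref{main}.
\end{proof}

\begin{example}
For $T=\{1,2\}$ there are no relations in cardinality $2$, where one gets all
Mackey functors for the group of order $2$. In cardinality $3$ there is the
single relation $g_*g^*-3f_*f^*+3=0$, where $f\colon[2,1]\to[3]$ and
$g\colon[1,1,1]\to[3]$.
\end{example}

\begin{remark}
Let $R$ be an infinite field and let $T$ be closed under taking divisors. A
$W_T$-polynomial functor is then an ordinary functor from finitely generated free
$W_T(R)$-modules to vector spaces for which each map $a\mapsto F(a)m$ is
polynomial in the Witt coordinates of $a$. This is the analogue of Macdonald's
original setting.
\end{remark}

The theorem accounts for all torsion-free conditions of Hecke type.

\begin{proposition}\label{complete}
Let $K\subseteq\Omega$ be a Mackey subfunctor such that $\Omega/K$ is torsion-free
and each ideal $K(\alpha)$ of $\Omega(\alpha)=\bigotimes_i\Omega([\alpha(i)])$ is
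generated by the $K([\alpha(i)])$. Then $K=K_T$ for a unique $T$.
\end{proposition}
\begin{proof}
Let $H_n\subseteq\Lambda^n$ be the annihilator of $K([n])$. By hypothesis
$K(\alpha)$ and $\bigotimes_iH_{\alpha(i)}$ are the annihilators of each other.
For $f\colon[i,j]\to[i+j]$, the maps $f^*$ and $f_*$ are dual to the product and
the coaddition of $\Lambda$, by \eqref{gamma}. So $H=\bigoplus H_n$ is a graded
sub-bialgebra. A connected graded cocommutative bialgebra over $\Q$ is generated
by its primitive elements \cite{MM}, and the primitives of $\Q\otimes\Lambda^n$
are the multiples of $w_n$. Hence $\Q\otimes H=\Q[w_n:n\in T]$, where
$T=\{n:w_n\in H\}$, and $K=K_T$. This formula for $T$ also gives uniqueness.
\end{proof}

\subsection{Schur algebras}

A polynomial functor has \emph{degree} $n$ if $F_\alpha=0$ for $|\alpha|\ne n$.
As multijections preserve cardinality, every functor is uniquely a direct sum of
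such functors. For $A=W_T$ we let $\Sch_A(k,n)$ be the algebra dual to the part
of degree $n$ of the coordinate ring of the monoid scheme $\Mat_k(A)$. For
$T=\{1\}$ it is the classical Schur algebra $\Sch(k,n)$.

\begin{proposition}\label{schur}
\begin{enumerate}
\item[(i)] For $k\ge n$, evaluation on a set with $k$ elements is an equivalence
from $A$-polynomial functors of degree $n$ to $\Sch_A(k,n)$-modules.
\item[(ii)] The algebra $\Sch_W(k,n)$ is symmetric. In particular, over a field
the projective and the injective Mackey functors on multisets coincide.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\mathcal C(I,J)$ be the part of cardinality $n$ of $D_A\on{J\times I}$.
Using the projections of a triple product we put
$y\circ x=\pi_{13*}(\pi_{12}^*y\cdot\pi_{23}^*x)$. By \eqref{gamma} we have
$\gamma(b)\circ\gamma(a)=\gamma(ba)$, where $ba$ is the matrix product. So
$\mathcal C$ is a linear category, and $\mathcal C(I,I)=\Sch_A(k,n)$ for $|I|=k$.
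By \eqref{inverse} and testing, the functors of degree $n$ are the linear
functors on $\mathcal C$. Evaluation at $I$ is represented by the finitely
generated projective object $\mathcal C(I,-)$. For $k\ge n$ this is a generator,
because every multiset of cardinality $n$ is isomorphic to one supported in $I$,
so that $F(I)=0$ implies $F=0$. Morita theory gives (i).

For (ii) we may work over $\Z$ and identify $D_W$ with $\Omega$. Let
$\theta\colon\Omega\on X\to\Z$ take each basis element to $1$, so that
$\theta u_*=\theta$. Put $\tr x=\theta(\Delta^*x)$, where $\Delta$ is the
diagonal of $I$. If $s$ interchanges the factors of $I\times I$, then
Proposition~\ref{spread}(i) gives
\[
\tr(y\circ x)=\theta(y\cdot s^*x).
\]
This is symmetric in $x$ and $y$, since $\Omega$ is commutative and $s^*=s_*$. It
remains to see that the form $\theta(xy)$ is unimodular on each $\Omega(\nu)$. It
is a tensor product of the forms on groups $\Omega([m])$. On two partitions of
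$m$, such a form counts the matrices over $\N$ with these row and column sums.
Its Gram matrix is therefore the transition matrix between the complete and the
monomial bases of $\Lambda^m$ (cf.\ \cite[I.6]{Mac}), which is invertible over
$\Z$.
\end{proof}

The form used here is the one familiar from Lusztig's convolution rings of
equivariant vector bundles (cf.\ \cite{Lus}).

\section{The $p$-local case}

Let $p$ be a prime and $P=\{1,p,p^2,\dots\}$, so that $W_P$ is the ring of
$p$-typical Witt vectors. On $\Z_{(p)}$-algebras there is a natural isomorphism
of rings $W\cong\prod_{p\nmid m}W_P$ whose $m$-th component has ghost coordinates
$w_m,w_{mp},w_{mp^2},\dots$ (cf.\ \cite[\S1]{Hes}). That component takes $\tau_t$
to $\tau_{t^m}$. Passing to coordinate rings of matrices and dualising we get,
over any $\Z_{(p)}$-algebra,
\begin{equation}\label{product}
\Sch_W(k,n)\cong\prod_{\sum mn_m=n}\ \bigotimes_{p\nmid m}\Sch_{W_P}(k,n_m).
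\end{equation}
We shall also use the congruence $w_{p^i}\equiv w_1^{p^i}$ modulo $p\Lambda_P$.

\begin{theorem}\label{local}
For a Mackey functor $M$ over a $\Z_{(p)}$-algebra the following are equivalent.
\begin{enumerate}
\item[(i)] $M$ comes from a $W_P$-polynomial functor.
\item[(ii)] $f_*f^*$ is invertible whenever $\deg f$ is prime to $p$.
\item[(iii)] $f^*$ is injective whenever $\deg f$ is prime to $p$.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem~\ref{witt}, (i) means that $K_P$ kills $M$. Assume this, and let $f$
have target $\alpha$ and degree prime to $p$. Let $g$ run over the classes of
multijections to $\alpha$ whose source has multiplicities in $P$. As the $\deg_g$
are ring homomorphisms, $\prod_g([f]-\deg_gf)$ lies in $K_P(\alpha)$. The
congruence above gives $\deg_gf\equiv\deg f$ modulo $p$. So $f_*f^*$ satisfies a
polynomial equation with invertible constant term, and (ii) follows. Clearly (ii)
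implies (iii).

Assume (iii). We show that $K_P(\alpha)M(\alpha)=0$ by induction on
$|\alpha|-|\underline\alpha|$. Let $x\in K_P(\alpha)$ and $m\in M(\alpha)$. For
every non-invertible $f$ with target $\alpha$ the induction hypothesis gives
$f^*(xm)=f^*x\cdot f^*m=0$.

Suppose that some multiplicity $n$ of $\alpha$ is not a power of $p$. Then some
$\binom ni$ with $0<i<n$ is prime to $p$. Splitting $n$ into $i$ and $n-i$ gives
a non-invertible $f$ of degree prime to $p$, and hence $xm=0$.

Otherwise $\deg_{\id}$ vanishes on $K_P(\alpha)$. As it is the coefficient of
$[\id]$, every element of $K_P(\alpha)$ is a combination of classes of
non-invertible multijections, and so kills $xm$. Thus
$K_P(\alpha)^2M(\alpha)=0$. Now \eqref{product} for $k=1$ shows that over
$\Z_{(p)}$ each map $D_W([n])\to D_{W_P}([n])$ is the projection onto a direct
factor of a ring. The same is then true of their tensor products. So the ideal
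$\Z_{(p)}\otimes K_P(\alpha)$ equals its square, which finishes the induction.
\end{proof}

Simple Mackey functors of a finite group are parametrised by the work of
Th\'evenaz and Webb (cf.\ \cite{TW}). For multisets our equivalence gives a
formula for them in the style of Steinberg's tensor product theorem. If $E$ is a
strict polynomial functor, we let $w_m^*E$ be the $W$-polynomial functor
$a\mapsto E(w_m(a))$, where $w_m$ is applied to each entry.

\begin{theorem}
Over a field $R$ of characteristic $p$, the simple Mackey functors on multisets
correspond to the functors $\bigotimes_{p\nmid m}w_m^*E_m$, where the $E_m$ are
simple strict polynomial functors and almost all of them are the constant functor
$R$. The $E_m$ are unique up to isomorphism.
\end{theorem}
\begin{proof}
We first work over $\Z$. Let $N$ be the kernel of the surjection
$\Sch_{W_P}(k,n)\to\Sch(k,n)$. The ghost coordinates give a homomorphism
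\[
\rho\colon\Sch_{W_P}(k,n)\longrightarrow
C:=\prod_{\sum p^in_i=n}\ \bigotimes_i\Sch(k,n_i).
\]
Both sides are free of finite rank and $\rho$ is a rational isomorphism, so it is
injective with finite cokernel. Modulo $p$ every ghost coordinate is a power of
$w_1$, and hence $\rho(N)\subseteq pC$. For large $j$ we get
$\rho(N^j)\subseteq p^jC\subseteq\rho(p\,\Sch_{W_P}(k,n))$. Thus $N$ is nilpotent
modulo $p$.

Over $R$ it follows that each factor of \eqref{product} has the same simple
modules as its quotient $\bigotimes_m\Sch(k,n_m)$. Simple modules over Schur
algebras are absolutely simple (cf.\ \cite[Ch.~3]{Gre}). The simple modules of
the quotient are therefore the outer tensor products of simple modules, with
uniquely determined factors. We conclude by Theorem~\ref{witt} and
Proposition~\ref{schur}(i), taking $k\ge n$.
\end{proof}

\section{Scalar extension}

There is a description of $W$-polynomial functors in which the matrices again
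have entries in $S$, and it is the class of scalar extensions that changes. We
recall that $\Lambda$ is the free $\lambda$-ring on the generator $w_1$. For a
$\lambda$-ring $S$, the map $\sigma\colon S\to W(S)$ that sends $a$ to the
$\lambda$-map with $w_1\mapsto a$ is a ring homomorphism (cf.\ \cite{Haz}). By a
theorem of Joyal \cite{Joy} the same holds for $\delta$-rings at the prime $p$,
with $\Lambda_P$ and $W_P$ in place of $\Lambda$ and $W$.

\begin{definition}
A \emph{$\lambda$-polynomial functor} consists of $R$-modules $F(I)$ and, for
each $\lambda$-ring $S$ and each $a\in S^{J\times I}$, an
$S\otimes_\Z R$-linear map
\[
F(a)\colon S\otimes_\Z F(I)\to S\otimes_\Z F(J).
\]
These maps are to respect identities and products, and to commute with scalar
extension along maps of $\lambda$-rings. A \emph{$\delta$-polynomial functor} is
defined in the same way using $\delta$-rings.
\end{definition}

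\begin{theorem}\label{lambda}
The category of $\lambda$-polynomial functors is equivalent to the category of
all Mackey functors on multisets. The category of $\delta$-polynomial functors is
equivalent to that of $P$-Hecke Mackey functors.
\end{theorem}
\begin{proof}
Put $H_{JI}=\Lambda^{\otimes(J\times I)}$. It represents $S\mapsto S^{J\times I}$
on $\lambda$-rings, while $R\otimes H_{JI}$ represents
$S\mapsto W(S)^{J\times I}$ on $R$-algebras. By Yoneda's lemma, both a
$\lambda$-polynomial and a $W$-polynomial structure consist of $R$-linear maps
$F(I)\to H_{JI}\otimes_\Z F(J)$. In each case these must be compatible with the
ring maps that represent identity matrices and matrix products. Those ring maps
are the same in the two cases, because $\sigma$ is a ring homomorphism. Morphisms
are in both cases the linear maps that commute with the structure maps. So the
two categories are isomorphic, a matrix $a$ over a $\lambda$-ring acting as
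$\sigma(a)$, and Theorem~\ref{witt} applies. For $\delta$-rings one replaces
$\Lambda$ by $\Lambda_P$.
\end{proof}

Now let $R=\Z$. Following \cite{ES}, we call a functor \emph{almost right exact}
if it preserves filtered colimits and reflexive coequalisers. Restriction to
finitely generated free modules is an equivalence from the almost right exact
functors on $S$-modules to all functors on those free modules, the target being
any module category (cf.\ \cite{ARV}). Moreover $\Z$ is the initial
$\lambda$-ring. A $\lambda$-polynomial functor is therefore the same as a system
of almost right exact endofunctors $F_S$ of $S$-modules, one for each
$\lambda$-ring $S$, with transitive natural isomorphisms
\[
S'\otimes_SF_S(N)\cong F_{S'}(S'\otimes_SN)
\]
for maps $S\to S'$ of $\lambda$-rings. Here $F(I)=F_\Z(\Z^I)$. Such systems can
be composed, and we obtain the following.

\begin{corollary}
Composition of strict polynomial functors over $\Z$ extends to a monoidal
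structure on the category of all Mackey functors from multisets to abelian
groups. Its monoids are the systems of almost right exact monads on modules over
$\lambda$-rings that commute with scalar extension along maps of $\lambda$-rings.
\qed
\end{corollary}

The monoids that satisfy the Hecke relation are the strict polynomial monads
envisaged in \cite{ES}. The Burnside functor does not satisfy it, since
$f_*f^*[\id]=[f]$. It is nevertheless a monoid, and a familiar one.

\begin{proposition}
For a $\lambda$-ring $S$, let $F_S$ be the monad that takes an $S$-module to the
free $\lambda$-ring under $S$ on it. These monads form a monoid as in the
corollary, and its Mackey functor is $\Omega$.
\end{proposition}
\begin{proof}
Filtered colimits and reflexive coequalisers of $\lambda$-rings are computed on
underlying sets, so $F_S$ is almost right exact. Pushouts of $\lambda$-rings are
tensor products, so by adjunction the monads commute with scalar extension.

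The free $\lambda$-ring $F(I)=\Lambda^{\otimes I}$ on generators $y_i$ has as a
basis the products
\[
y_f=\prod_kh_{\beta(k)}(y_{f(k)}),
\]
where $f\colon\beta\to\alpha$ runs over the classes of multijections with
$\alpha\in\N^I$. Give $\Z[t_i:i\in I]$ the $\lambda$-structure with
$\sigma(t_i)=\tau_{t_i}$. Then $h_n(t_iy_i)=t_i^nh_n(y_i)$, so $y_f$ has weight
$\alpha$. The matrix $u_*$ acts by $y_i\mapsto y_{u(i)}$, and so takes $y_f$ to
$y_{u_\alpha f}$. The matrix $u^*$ acts by $y_j\mapsto\sum_{u(i)=j}y_i$. The
formula $h_n(y+y')=\sum_{a+b=n}h_a(y)h_b(y')$ expands the image of a basis
element into the sum over the members of the weak fibre products. Hence
$[f]\mapsto y_f$ is an isomorphism of Mackey functors.
\end{proof}

\end{document}
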